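\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,graphicx}
\usepackage[noadjust]{cite}
\usepackage{fullpage}
\usepackage[bookmarks=false,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ot}{\leftarrow}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\res}{\bar v}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]

\title{Online Multidimensional Knapsack Problems\\ with a Resource Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the removable online knapsack problem with a resource buffer when the knapsack has $d$ capacity constraints and the value function is additive or submodular.
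For buffers of constant size, we show that the best competitive ratio is exactly $d$ in the additive case and lies between $d$ and $d+2$ in the submodular case.
If the item sizes are multiples of $1/K$, a buffer of size polylogarithmic in $K$ lowers the ratio to exactly $\lfloor 1/2+\sqrt{d+1/4}\rfloor$ in the additive case and to $\Theta(\sqrt d)$ in the submodular case.
More generally, for a buffer of size $K^c\polylog K$ with integer $c\ge0$, the ratio in the additive case is the largest $k$ with $(c+2)\binom k2\le d$.
In both cases we determine the ratio up to an absolute constant factor for every power of $\log K$ and every power of $K$.
Our algorithms are deterministic, and our lower bounds hold for randomized algorithms.
As a consequence, the optimal approximation ratio for single-pass submodular maximization under $d$ knapsack constraints, with a near-linear number of stored items, is $\Theta(\sqrt d)$. The previous algorithms have ratios linear in $d$.
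\end{abstract}

\section{Introduction}
In the \emph{online knapsack problem with a resource buffer}, proposed by Han, Kawase, Makino, and Yokomaku~\cite{HKMY}, an algorithm reads a sequence of items and holds some of them in a buffer $R$ times as large as the knapsack.
An item that is rejected or removed from the buffer is lost.
When the sequence ends, the algorithm receives the best subset of the buffer that fits into the knapsack.
As they point out, this is a model of streaming computation, and its basic question is how the quality of the solution depends on the storage.
For one capacity constraint and additive values, they showed that the competitive ratio tends to $1$ as $R$ grows.

In this paper, we answer this question for a knapsack with $d$ capacity constraints.
The size of an item is now a vector in $[0,1]^d$. The knapsack has capacity $1$ and the buffer has capacity $R$ in each dimension.
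We consider two kinds of value functions: (i) \emph{additive}, and (ii) nonnegative \emph{submodular}, not necessarily monotone.
The second is the setting of streaming submodular maximization under several budgets.

An example shows how a second dimension changes the problem.
Let $d=2$ and $R=1.5$, and let three items of value $1$ and sizes $(0.6,0.4)$, $(0.7,0.3)$, $(0.8,0.2)$ arrive.
One of them, say $(x,1-x)$, must be discarded.
Then an item of value $1$ and size $(1-x,x)$ arrives.
It fits together with the discarded item and with no other, so the algorithm obtains $1$ while the optimum is $2$.
With more items, the same input defeats any buffer.
However, the number of distinct sizes it needs grows with the buffer, and so the precision of the sizes enters the answer.
We say that an input has \emph{precision} $K$ if all its sizes are multiples of $1/K$. This is the usual case of integer costs and budget $K$.

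\subsection*{Related work}
For $d=1$, the removable online knapsack problem goes back to Iwama and Taketomi~\cite{IT}, and Iwama and Zhang~\cite{IZ} analyzed it with resource augmentation.
Han et al.~\cite{HKMY} obtained the ratio $1+O(\log R/R)$ with a buffer.
Chan, Jiang, Tang, and Wu~\cite{CJTW} considered several dimensions and submodular values without a buffer.

For single-pass submodular maximization under a cardinality constraint, the ratio $2+\epsilon$ is attainable for monotone functions~\cite{BMKK,KMZLK} and, with exhaustive search at the end, for all nonnegative functions~\cite{AEFNS}.
Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ} proved that any ratio below $2$ requires memory linear in the length of the stream, once the cardinality bound is a large enough constant.
For monotone functions under a matroid constraint, the upper and lower bounds now nearly coincide~\cite{FLNSZ,HMM}.
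For monotone functions under one knapsack constraint, Huang and Kakimura~\cite{HK} achieved $5/2+\epsilon$.
For $d$ knapsack constraints, the best ratios we know of are $2d+1+\epsilon$ for monotone functions, due to Yu, Xu, and Cui~\cite{YXC}, and $4d+4+\epsilon$ for non-monotone functions, due to Sun, Zhang, and Zhang~\cite{SZZ}.
We know of no earlier lower bound for this streaming problem that grows with $d$.

The closest result on the offline side is by Doron-Arad, Kulik, and Manurangsi~\cite{DKM}.
For additive values, they gave an $O(\sqrt d)$-approximation that runs in time $(d\log K)^{O(d^2)}+n^{O(1)}$.
One of our algorithms uses their idea of rounding both a size and the space that it leaves free.

\subsection*{Our results}
For a positive integer $h$, let
\[
\kappa_h\coloneqq\max\Bigl\{k\in\mathbb Z_{\ge1}\Bigm| h\tbinom k2\le d\Bigr\}
=\Bigl\lfloor \tfrac12+\sqrt{\tfrac{2d}{h}+\tfrac14}\Bigr\rfloor .
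\]
Table~\ref{table:summary} lists our bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\newcommand{\thm}[1]{{\footnotesize(Thm.~\ref{#1})}}
\caption{Competitive ratios for fixed $d$ and $K\to\infty$, up to an arbitrarily small additive $\epsilon$. Here $b$ and $c$ are positive integers. Constant factors in $R$ and the exponent in $\polylog K$ depend on the fixed parameters. The lower bounds apply to both kinds of values.}
\label{table:summary}
\medskip
\scalebox{0.84}{
\begin{tabular}{c||c|c|c}\toprule
$R$ & lower bound & upper bound, additive & upper bound, submodular\\\midrule
constant & $d$ \thm{thm:lower_const} & $d$ \thm{thm:add_const} & $d+2$ \thm{thm:sub}\\
$\log^bK$ & $\max\{\kappa_2,\lfloor\frac d{b+2}\rfloor+1\}$ {\footnotesize(Thms.~\ref{thm:lower_log},\,\ref{thm:lower_poly})} & \multicolumn{2}{c}{$2\kappa_1+\frac{4d}{b+1}$ \thm{thm:sub}}\\
$\polylog K$ & $\kappa_2$ \thm{thm:lower_poly} & $\kappa_2$ \thm{thm:add_poly} & $2\kappa_1$ \thm{thm:sub}\\
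$K^c\polylog K$ & $\kappa_{c+2}$ \thm{thm:lower_poly} & $\kappa_{c+2}$ \thm{thm:add_poly} & $18+45\sqrt{d/c}$ \thm{thm:sub}\\\bottomrule
\end{tabular}}
\end{table}

For the additive case, the bounds coincide in the first, third, and fourth rows.
In particular, for $R=K^x$ with any non-integer $x>0$, the competitive ratio tends to $\kappa_{\lfloor x\rfloor+2}$.
For the submodular case, every row is tight up to an absolute constant factor.
The ratio is $\Theta(\sqrt d+d/b)$ for $R\approx\log^bK$ and $\Theta(1+\sqrt{d/c})$ for $R\approx K^c$.

In streaming terms, $O_{d,\epsilon}(K\log^dK)$ stored items suffice for the ratio $1+\sqrt{8d+1}+\epsilon$, whereas every algorithm that stores $o(K^2)$ items has ratio $\Omega(\sqrt d)$ (Corollary~\ref{cor:stream}).
Our bound $d+2$ is already below $2d+1$ for every $d\ge2$.
We also show that the dependence on $d$ is due entirely to the requirement of exact feasibility.
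If the knapsack of the algorithm is enlarged by any factor $1+\delta$, a constant buffer gives the ratios $1+\epsilon$ and $2+\epsilon$ in the two cases, for every $d$ (Corollary~\ref{cor:aug}).

The numbers $\kappa_h$ arise as follows.
In each dimension, join the two largest items of an optimal solution by an edge.
A part of the solution that does not contain this edge tolerates rounding in that dimension.
In the additive case, a part may contain one edge for free, and each further edge costs a factor $K$ in the buffer.
Thus we need to partition a multigraph with $d$ edges into classes that each span few edges.
The worst multigraph is a clique with parallel edges, and we turn it into a matching lower bound.
In the submodular case, items of similar size and value are no longer interchangeable.
There we use a tree of threshold searches, and we show that one path of the tree follows the resource consumption of the target solution in all dimensions at once.

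We do not determine the exact ratios in the submodular case.
The hidden factors in our buffer sizes are exponential in a polynomial of $d/\epsilon$. Some exponential dependence on $d$ is unavoidable, since by Theorem~\ref{thm:lower_log} the ratio $O(\sqrt d)$ needs $R\ge(\log K)^{\Omega(\sqrt d)}$.
For non-monotone functions we search the buffer exhaustively, which the model of~\cite{HKMY} permits but the algorithm of~\cite{SZZ} does not need.
For monotone functions no such search is necessary.

\section{Preliminaries}\label{sec:prelim}
Each item $e$ has a size $s(e)=(s_1(e),\dots,s_d(e))\in[0,1]^d\setminus\{0\}$, and $s(X)\coloneqq\sum_{e\in X}s(e)$.
Vectors are compared coordinatewise, $\|\cdot\|$ is the $\ell_1$-norm, and $[n]\coloneqq\{1,\dots,n\}$.
A set $X$ is \emph{feasible} if $s(X)\le\one$.
When we assume precision $K\ge2$, the algorithm knows $K$. A feasible set then has at most $dK$ items.

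The value function $v$ is nonnegative. We write $v(X\mid Y)\coloneqq v(X\cup Y)-v(Y)$ and omit braces around single items.
The function is \emph{additive} if $v(X)=\sum_{e\in X}v(e)$, and \emph{submodular} if $v(X)+v(Y)\ge v(X\cup Y)+v(X\cap Y)$ for all $X,Y$.
In both cases $v(X\cup Y)\le v(X)+v(Y)$.

On an input $I=(e_1,\dots,e_n)$, an algorithm starts with $B_0=\emptyset$.
In round $i$ it learns $s(e_i)$, may evaluate $v$ on subsets of $B_{i-1}\cup\{e_i\}$, and chooses $B_i\subseteq B_{i-1}\cup\{e_i\}$ with $s(B_i)\le R\one$.
Let $\ALG$ and $\OPT$ be the largest values of a feasible subset of $B_n$ and of $I$, respectively.
The \emph{competitive ratio} is the supremum of $\OPT/\ALG$ over all inputs, or of $\OPT/\mathbb E[\ALG]$ for a randomized algorithm.

An algorithm \emph{uses $R$ bins} if its buffer is always a union of $R$ feasible sets, in which case a buffer of size $R$ suffices.
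Conversely, any set $X$ is a union of at most $2\|s(X)\|+1$ feasible sets: start from singletons and merge while possible, so that at most one set of norm at most $1/2$ remains.
The notation $O_*(\cdot)$ hides factors that depend on the fixed parameters $d,\epsilon,\delta,b,c$, but not on $K$ or the input.
We always take $\epsilon\le1/7$.

The first lemma lets us assume that the scale of the values is known.
It is a variant of a standard technique~\cite{BMKK,KMZLK}, and we prove it in Appendix~\ref{sec:guess}.

\begin{lemma}\label{lem:guess}
Fix $a\in[0,1]^d$ and $\alpha\ge1$, and let $W$ denote the largest value of a set $G$ of items read so far with $s(G)\le a$.
Suppose that for all $\epsilon,V>0$ there is an algorithm with $O_*(R)$ bins that holds a feasible set of value at least $W/\alpha-\epsilon V$ whenever $W\le V$.
Then for every $\epsilon>0$ there is an algorithm with $O_*(R)$ bins such that $\ALG\ge W/(\alpha+\epsilon)$, and $\ALG\ge v(e)$ for every item $e$.
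\end{lemma}
When applying the lemma, we scale the values so that $V=1$.

\begin{observation}\label{obs:disjoint}
Let $X_1,\dots,X_m$ be pairwise disjoint. For every set $G$, both $\max_i v(G\setminus X_i)$ and $\max_i v(G\cup X_i)$ are at least $(1-1/m)v(G)$.
\end{observation}
\begin{proof}
Both $g(X)=v(G\setminus X)$ and $g(X)=v(G\cup X)$ are nonnegative and submodular. Hence $\sum_ig(X_i)\ge(m-1)g(\emptyset)+g(\bigcup_iX_i)\ge(m-1)v(G)$.
\end{proof}

Throughout the paper, $O$ is an optimal solution, which we may assume to be nonempty.
For each dimension $j$, fix an order of $O$ by non-increasing $s_j$, and let $p_j$ be its first item.
For $G\subseteq O$, let $\sigma_j(G)\coloneqq\max\{s_j(o)\mid o\in O\setminus G\}$, with $\sigma_j(O)\coloneqq0$.
The \emph{head} of $G$ in dimension $j$ is
\[
H_j(G)\coloneqq\{o\in O\mid s_j(o)>\sigma_j(G)\}.
\]
It is an initial segment of the $j$th order and is contained in $G$.
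We call dimension $j$ \emph{tight} for $G$ if $|H_j(G)|\ge2$.
The next lemma says that, outside the heads, free space can be created at a small loss.

\begin{lemma}\label{lem:trim}
Let $m\coloneqq\lceil d/\epsilon\rceil$ and $\delta\coloneqq1/(2m+1)$.
\begin{enumerate}
\item[(a)] Let $F\subseteq G$, $j\in[d]$, and $r\ge0$ satisfy $s_j(F)+s_j(e)\le r$ for all $e\in F$. Then some $X\subseteq F$ satisfies $s_j(F\setminus X)\le(1-\delta)r$ and $v(G\setminus X)\ge(1-\epsilon/d)v(G)$.
\item[(b)] Every $G\subseteq O$ has a subset $G'$ with $v(G')\ge(1-\epsilon)v(G)$ and
\begin{equation}\label{eq:trim}
s_j(G'\setminus H_j(G))\le(1-\delta)\bigl(1-s_j(H_j(G))\bigr)\qquad(j\in[d]).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $s_j(F)\le(1-\delta)r$, take $X=\emptyset$.
Otherwise $s_j(F)>2m\delta r$, and $s_j(e)<\delta r$ for all $e\in F$.
We can therefore pick greedily $m$ disjoint subsets of $F$, each with $s_j$ in $[\delta r,2\delta r)$.
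By Observation~\ref{obs:disjoint}, one of them is a suitable $X$.

(b) For $j=1,\dots,d$ in turn, apply (a) to the current subset of $G$, where $F$ is its part outside $H_j(G)$ and $r=1-s_j(H_j(G))$.
The hypothesis holds because every $e\in F$ has $s_j(e)\le\sigma_j(G)\le1-s_j(G)$.
\end{proof}

The last lemma is a multigraph form of the judicious partition theorem of Bollob\'as and Scott~\cite{BS}. We include a proof.

\begin{lemma}\label{lem:partition}
For every $h\ge1$, the set $O$ can be partitioned into $\kappa_h$ possibly empty sets, each of which has fewer than $h$ tight dimensions.
\end{lemma}
\begin{proof}
We may assume $|O|\ge2$. Form a loopless multigraph on $O$ by joining the first two items of each of the $d$ orders.
If dimension $j$ is tight for $G$, then $G$ spans the $j$th edge.
Since $d<h\binom{\kappa_h+1}2$, it suffices to show that a loopless multigraph with fewer than $h\binom{k+1}2$ edges has a partition into $k$ classes that each span fewer than $h$ edges.

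We use induction on $k$, the case $k=1$ being clear.
Take a partition $U_1,\dots,U_k$ that minimizes the total number of edges inside classes.
We are done unless some class, say $U_1$, spans at least $h$ edges.
Let $U\subsetneq U_1$ be a maximal set that spans fewer than $h$ edges, and let $x\in U_1\setminus U$.
Then $U\cup\{x\}$ spans at least $h$ edges, and all of them meet $U$.
By minimality, each vertex of $U$ has at least as many edges to each $U_i$ as to $U_1$.
Hence at least $h$ edges join $U$ to each $U_i$ with $i\ge2$, and at least $hk$ edges meet $U$ altogether.
Deleting $U$ leaves fewer than $h\binom k2$ edges, so the remaining vertices can be partitioned into $k-1$ classes.
\end{proof}

\section{Additive Case}\label{sec:additive}
In this section, we show that the competitive ratio is $d$ for constant buffers and $\kappa_{c+2}$ for buffers of size $K^c\polylog K$.

\subsection{Lower bounds}
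All items in this subsection have value $1$, the algorithms may be randomized, and $o(1)$ refers to $K\to\infty$.
The three bounds share one argument, in which each phase of the input hides an index that only the later phases reveal, as in~\cite{CDK,FNSZ}.

\begin{lemma}\label{lem:phases}
Suppose that for each $z\in[N]^{k-1}$ there is an input $I_z$ consisting of $k$ phases, the last of which is a single item, with the following properties.
\begin{enumerate}
\item[(i)] For $i<k$, the items of phase $i$ carry labels in $[N]$, and the labeled phase depends only on $z_1,\dots,z_{i-1}$. In some common dimension, all its items have size greater than $1/2$.
\item[(ii)] An item of phase $i<k$ whose label is not $z_i$ fits together with no item of a later phase.
\item[(iii)] $I_z$ contains a feasible set of $k$ items.
\end{enumerate}
Then the competitive ratio with a buffer of size $R$ is at least $k/(1+2kR/N)$.
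\end{lemma}
\begin{proof}
Choose $z$ uniformly at random.
At the end of phase $i<k$, the buffer holds at most $2R$ items of that phase, and their labels are independent of $z_i$.
So it holds one with label $z_i$ with probability at most $2R/N$.
A feasible set has at most one item of each phase, and by (ii) each of its items except the last has the label $z_i$ of its phase $i$.
Hence $\mathbb E[\ALG]\le1+2kR/N$ for some $z$, while $\OPT\ge k$.
\end{proof}

For the first two bounds, let $L\coloneqq\lfloor\log_{d+1}(K/2)\rfloor$, and call the numbers $(d+1)^t/K$ with $t\in\{0,\dots,L-1\}$ \emph{scales}.
Every scale $\omega$ satisfies $d\omega<1/2$, and scales $\omega<\omega'$ satisfy
\begin{equation}\label{eq:scales}
(1-d\omega)+\omega'>1.
\end{equation}

\begin{theorem}\label{thm:lower_const}
For every constant $R$, the competitive ratio on inputs of precision $K$ is at least $d-o(1)$. In particular, it is at least $d$ if the sizes are unrestricted.
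\end{theorem}
\begin{proof}
Let $k=d\ge2$ and $N\coloneqq\lfloor L^{1/(d-1)}\rfloor$, and assign distinct scales $\omega(y)$ to the vectors $y\in[N]^{d-1}$.
Phase $i$ of $I_z$ has one item for each $y$ that agrees with $z$ in the first $i-1$ positions.
Its size is $1-d\omega(y)$ in dimension $i$ and $\omega(y)$ in the other dimensions. For $i<d$, its label is $y_i$.

Property (i) is clear.
By \eqref{eq:scales}, two items of different phases fit together only if they have the same $y$, which gives (ii).
The $d$ items with $y=z$ give (iii).
Since $N\to\infty$, Lemma~\ref{lem:phases} proves the theorem.
\end{proof}

\begin{theorem}\label{thm:lower_log}
Let $b\ge0$ be an integer. If $R=o(\log^{b+1}K)$, the competitive ratio on inputs of precision $K$ is at least $\lfloor d/(b+2)\rfloor+1-o(1)$.
\end{theorem}
\begin{proof}
Let $h\coloneqq b+2$ and $k\coloneqq\lfloor d/h\rfloor+1$. We may assume $k\ge2$.
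Among the $L^h$ vectors of $h$ scales, there are $N\ge L^{h-1}/h$ vectors $a(1),\dots,a(N)$ with the same sum of exponents $t$. They are pairwise incomparable.
Reserve a separate block of $h$ dimensions for each $i<k$.
Phase $i<k$ has one item for each label $y\in[N]$, whose size in block $i$ is $\one-d\,a(y)$.
Every item of a later phase has size $a(z_i)$ in block $i$. All other coordinates are $0$.

If $y\ne z_i$, then $a(y)$ is smaller than $a(z_i)$ in some coordinate, so \eqref{eq:scales} gives (ii).
The items with the labels $z_i$ and the last item form a feasible set, because $k-1\le d$.
Lemma~\ref{lem:phases} applies with $R/N\to0$.
\end{proof}

The third bound tests equality by complementary sizes, as in the hardness proofs for the offline problem (see, e.g.,~\cite{KS,DKM}).

\begin{theorem}\label{thm:lower_poly}
Let $c\ge0$ be an integer. If $R=o(K^{c+1})$, the competitive ratio on inputs of precision $K$ is at least $\kappa_{c+2}-o(1)$.
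\end{theorem}
\begin{proof}
Let $h\coloneqq c+2$ and $k\coloneqq\kappa_h$. We may assume $k\ge2$.
At least $\lfloor K/6\rfloor^h$ vectors in $(1/2,2/3]^h$ have precision $K$.
Hence there are $N\ge\lfloor K/6\rfloor^h/(hK)$ such vectors $a(1),\dots,a(N)$ with the same norm, and these are pairwise incomparable.
Since $h\binom k2\le d$, we can reserve a separate block of $h$ dimensions for each pair $i<i'$ in $[k]$.
Phase $i<k$ has one item for each label $y\in[N]$.
In block $(i,i')$, this item has size $a(y)$, and every item of phase $i'$ has size $\one-a(z_i)$. All other coordinates are $0$.

If $y\ne z_i$, then $a(y)+\one-a(z_i)$ exceeds $1$ in some coordinate, which gives (ii).
The items with the labels $z_i$ and the last item fill each block exactly.
Lemma~\ref{lem:phases} applies with $R/N\to0$.
\end{proof}

Theorem~\ref{thm:lower_poly} remains true if all coordinates must be positive.
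For this, choose the coordinates of the $a(y)$ among the multiples of $k/K$, replace each $0$ by $1/K$, and subtract $(k-2)/K$ from each coordinate of $\one-a(z_i)$.

\subsection{Upper bounds}
We first consider constant buffers and unrestricted sizes.

\begin{theorem}\label{thm:add_const}
For every $\epsilon>0$, there is a $(d+\epsilon)$-competitive algorithm for the additive case that uses $O_*(1)$ bins.
\end{theorem}

The algorithm treats one dimension, say the first, exactly and rounds the others.
Like the algorithm of Han et al.~\cite{HKMY} for $d=1$, it is greedy within classes of similar items.
Given $\delta\in(0,1)$, let
\[
\eta\coloneqq\min\{\delta,\epsilon\}/(3d),\qquad M\coloneqq(\lfloor1/\eta\rfloor+1)^d,\qquad\rho\coloneqq\eta/M .
\]
For an item $e$ with $v(e)\in(0,1]$, let $x(e)\coloneqq(v(e),s_2(e),\dots,s_d(e))$, and extend $x$ additively to sets.
The item is \emph{large} if $\|x(e)\|>\rho$, and then its class is the cell containing $x(e)$ in the grid of side $\eta\rho$.
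Otherwise it is \emph{small}, and its class is the cell containing $x(e)/\|x(e)\|$ in the grid of side $\eta$.
There are at most $M$ small classes.

\begin{algorithm}[htb]
\caption{Additive values, exact in dimension $1$}\label{alg:coarse}
\ForEach{arriving item $e$ with $v(e)\in(0,1]$}{
add $e$ to the stored items of its class\;
\lIf{$e$ is large}{keep only the $\lceil d/\rho\rceil$ items of the class with the smallest $s_1$}
\Else{
sort the class by non-decreasing $s_1(\cdot)/\|x(\cdot)\|$, breaking ties by arrival\;
keep only the shortest prefix $P$ with $\|x(P)\|>d$ or $s_1(P)>1$, if there is one\;
}
}
\end{algorithm}

\begin{lemma}\label{lem:coarse}
Let $j^*\in[d]$, $\delta\in(0,1)$, and $\epsilon>0$.
There is an algorithm with $O_*(1)$ bins such that $\ALG\ge v(G)/(1+\epsilon)$ for every feasible set $G$ with $s_j(G)\le1-\delta$ for all $j\ne j^*$.
\end{lemma}
\begin{proof}
Let $j^*=1$. Algorithm~\ref{alg:coarse} has $O_*(1)$ classes and stores total size $O_*(1)$ in each.
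By Lemma~\ref{lem:guess}, it suffices to find a stored feasible set of value at least $v(G)-\epsilon$ when $v(G)\le1$.
We may assume that $G$ has no item of value $0$. Note that $\|x(G)\|\le d$.

Replace the items of $G$ in each large class by equally many items of that class with the smallest $s_1$.
These are stored, since $G$ has at most $d/\rho$ large items.
The replacement does not increase $s_1$, and it changes each coordinate of $x$ by at most $\eta d$ in total.

For a small class $C$, sort all its items read so far as in the algorithm.
By induction on the rounds, the algorithm stores the shortest prefix of this list that violates one of its two bounds, or the whole list if there is none.
Replace $G\cap C$ by the longest prefix $P$ with $\|x(P)\|\le\|x(G\cap C)\|$.
The sorting order gives $s_1(P)\le s_1(G\cap C)\le1$, so $P$ is stored.
Moreover, $\|x(P)\|\ge\|x(G\cap C)\|-\rho$.
As all directions in $C$ lie in one cell, each coordinate of $x$ changes by at most $\eta\|x(G\cap C)\|+\rho$.

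Altogether, $s_1$ does not increase, and each coordinate of $x$ changes by at most $2\eta d+M\rho\le\min\{\delta,\epsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add_const}]
Take $\delta$ from Lemma~\ref{lem:trim}, and run the algorithm of Lemma~\ref{lem:coarse} for every $j^*$. By Lemma~\ref{lem:guess}, $\ALG\ge v(e)$ for every item $e$.
If $p_1,\dots,p_d$ are distinct, let $G\coloneqq O\setminus\{p_2,\dots,p_d\}$. Otherwise let $G\coloneqq O\setminus\{p_1,\dots,p_d\}$.
In both cases $|O\setminus G|\le d-1$, and $H_j(G)=\emptyset$ for $j\ne1$.
Hence Lemma~\ref{lem:coarse} applies to the set $G'$ of Lemma~\ref{lem:trim}(b), and
$\OPT\le\bigl(d-1+\frac{1+\epsilon}{1-\epsilon}\bigr)\ALG$.
Rescaling $\epsilon$ completes the proof.
\end{proof}

Next, we match Theorem~\ref{thm:lower_poly}.

\begin{theorem}\label{thm:add_poly}
For every integer $c\ge0$ and every $\epsilon>0$, there is a $(\kappa_{c+2}+\epsilon)$-competitive algorithm for the additive case with precision $K$ that uses $O_*(K^c\log^{O_*(1)}K)$ bins.
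\end{theorem}

Take $\delta$ from Lemma~\ref{lem:trim} and let $\theta\coloneqq\delta/2$, so that $(1+\theta)^2(1-\delta)\le1$.
An item $e$ is \emph{heavy} if $\epsilon/d\le v(e)\le1$, and \emph{light} if $\epsilon/(dK)\le v(e)<\epsilon/d$. Other items are ignored.
The \emph{type} of $e$ records whether it is heavy, and the number $\lfloor\log_{1+\theta}\xi\rfloor$ for each $\xi$ among $v(e)$, $s_j(e)$, and $1-s_j(e)$ $(j\in[d])$, where $\log0=-\infty$.
There are $O_*(\log^{2d+1}K)$ types.

We run Algorithm~\ref{alg:fine} for every $j^*\in[d]$ and every $J\subseteq[d]$ with $|J|\le c$.
The \emph{signature} of a set $X$ of heavy items consists of the multiset of their types and the exact sums $s_j(X)$ for $j\in J$.

\begin{algorithm}[htb]
\caption{Additive values, exact in the dimensions $J\cup\{j^*\}$}\label{alg:fine}
$\mathcal X\ot\{\emptyset\}$\;
\ForEach{arriving item $e$}{
\lIf{$e$ is light and the stored items of its type have total size at most $2\cdot\one$}{store $e$}
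\If{$e$ is heavy}{
$\mathcal X\ot\mathcal X\cup\{X\cup\{e\}\mid X\in\mathcal X\}$\;
delete from $\mathcal X$ every $X$ with $|X|>d/\epsilon$ or with $s_j(X)>1$ for some $j\in J$\;
for each signature, keep only one set in $\mathcal X$ with the smallest $s_{j^*}$\;
}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:add_poly}]
Each light type occupies size at most $3\cdot\one$, and there are $O_*(K^c\log^{O_*(1)}K)$ signatures. This gives the bound on the number of bins.
Signatures add under disjoint unions. Hence, by induction, $\mathcal X$ contains a set with the smallest $s_{j^*}$ for each signature that passes the deletion test and occurs among the items read so far.
By Lemma~\ref{lem:guess}, it suffices to find a stored feasible set of value at least $\OPT/\kappa_{c+2}-5\epsilon$ when $\OPT\le1$.

By Lemma~\ref{lem:partition}, some $G\subseteq O$ has $v(G)\ge\OPT/\kappa_{c+2}$ and at most $c+1$ tight dimensions.
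Consider a run in which $J\cup\{j^*\}$ contains these dimensions.
Take $G'$ from Lemma~\ref{lem:trim}(b) and delete its ignored items, whose total value is at most $\epsilon$.
Let $X$ and $Y$ be the heavy and the light part of what remains.
For each tight dimension $j$ in turn, if $Y\neq\emptyset$, delete an item of $Y$ with the largest $s_j$, and then apply Lemma~\ref{lem:trim}(a) with $F=Y$ and $r=1-s_j(X)$.
Each dimension costs value at most $2\epsilon/d$.
Now $v(X\cup Y)\ge v(G)-4\epsilon$, and $s_j(Y)\le(1-\delta)(1-s_j(X))$ in every tight dimension.

Let $X'\in\mathcal X$ have the signature of $X$.
Let $Y'$ consist of the earliest items of each light type, as many as $Y$ has.
The items of one type in $Y'$ have total size at most $(1+\theta)\one$, so they are stored.
There is a type-preserving bijection from $X\cup Y$ to $X'\cup Y'$. Hence $v(X'\cup Y')\ge v(X\cup Y)/(1+\theta)\ge v(G)-5\epsilon$.
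It remains to check feasibility in each dimension $j$.
\begin{description}
\item[Case 1:] Suppose that $j$ is tight for $G$. Then $s_j(X')\le s_j(X)$ and $s_j(Y')\le(1+\theta)s_j(Y)\le1-s_j(X)$.
\item[Case 2:] Suppose that $|H_j(G)|\le1$, and let $r\coloneqq1-s_j(H_j(G))$.
If $X\cup Y$ contains a head item, its image leaves free space at least $r/(1+\theta)$.
By \eqref{eq:trim}, the images of all other items take at most $(1+\theta)(1-\delta)r\le r/(1+\theta)$.\qedhere
\end{description}
\end{proof}

\section{Submodular Case}\label{sec:submodular}
In this section, $v$ is any nonnegative submodular function.
The lower bounds of Section~\ref{sec:additive} still apply, so we only give upper bounds.
We first compete against sets that leave some space in every dimension, and then reduce the general problem to this one.

\subsection{Upper bound against sets with slack}

\begin{theorem}\label{thm:slack}
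For every $\delta\in(0,1)$ and $\epsilon>0$, there is an algorithm with $O_*(1)$ bins such that $\ALG\ge v(G)/(2+\epsilon)$ for every set $G$ with $s(G)\le(1-\delta)\one$.
\end{theorem}

We use the parameters
\[
\lambda\coloneqq\frac{64}{\delta^2},\qquad\eta\coloneqq\frac\epsilon d,\qquad\rho\coloneqq\frac\eta\lambda,\qquad\gamma\coloneqq\frac{\eta\rho\delta}{12d}.
\]
In this subsection, an item $e$ is \emph{small} if $\|s(e)\|\le\rho$, and \emph{large} otherwise.
Algorithm~\ref{alg:tree} grows a tree whose nodes are feasible sets.
Each node $Q$ of depth at most $1/\gamma+d/\rho$ starts the following \emph{searches}, which read the items that arrive after $Q$ is created:
\begin{itemize}
\item an \emph{item search} for each size bound $a\in(\gamma\mathbb Z\cap[0,2])^d$ and each threshold $y\in\gamma\mathbb Z\cap[0,1]$;
\item a \emph{price search} for each price vector $\tau\in(\eta\mathbb Z\cap[\eta,\lambda])^d$.
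\end{itemize}
Each search has its own \emph{bag} $Y$, which is initially empty. The tree stores all bags and never removes an item.
Item searches follow the branching method of Huang, Kakimura, Mauras, and Yoshida~\cite{HKMaY}, and price searches are short runs of the threshold rule of~\cite{BMKK}.

\begin{algorithm}[htb]
\caption{Search tree}\label{alg:tree}
create the root $\emptyset$\;
\ForEach{arriving item $e$}{
\ForEach{unfinished search, with bag $Y$, of a node $Q$ created before $e$ arrived}{
\If{it is an item search $(a,y)$, $s(e)\le a$, and $v(e\mid Q)\ge y$}{$Y\ot\{e\}$ and finish the search\;}
\If{it is a price search $\tau$, $e$ is small, and $v(e\mid Q\cup Y)\ge\tau\cdot s(e)$}{
$Y\ot Y\cup\{e\}$\;
\lIf{$v(Y\mid Q)\ge\gamma$}{finish the search}
}
\lIf{the search has just finished and $Q\cup Y$ is feasible}{create the child $Q\cup Y$}
}
}
\end{algorithm}

The bag of a price search always satisfies
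\begin{equation}\label{eq:bag}
\eta\|s(Y)\|\le\tau\cdot s(Y)\le v(Y\mid Q).
\end{equation}
So $\|s(Y)\|<\gamma/\eta\le\rho$ while the search is unfinished, and $\|s(Y)\|\le2\rho$ at all times.
Every bag is therefore feasible. Since the depth and the number of searches per node are $O_*(1)$, the tree uses $O_*(1)$ bins.

To handle non-monotone functions, define $\res(X\mid C)\coloneqq\max_{X'\subseteq X}v(X'\mid C)\ge0$.
This is non-increasing in $C$, since $v(X'\mid C')\le v(X'\setminus C'\mid C)$ for $C\subseteq C'$.
By the chain rule, it follows that $\res(X_1\cup X_2\mid C)\le\res(X_1\mid C)+\res(X_2\mid C)$.

\begin{lemma}\label{lem:tree}
Let $G$ be a set of items read by the tree with $s(G)\le(1-\delta)\one$.
Suppose that every node and every item of $G$ has value at most $1$.
Then there are a node $Q$ and a set $C$ of stored items such that
\[
s(C)\le s(G)+\delta\one\qquad\text{and}\qquad\res(G\mid C)\le v(Q)+7\epsilon .
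\]
\end{lemma}

We prove the lemma by walking down the tree.
The price of each dimension is set in proportion to the amount by which the walk has consumed more than $G$.
A quadratic potential, as in the drift method of queueing control~\cite{Neely}, shows that a large excess would force a value greater than $1$.

\begin{proof}
Cut $G$, in order of arrival, into \emph{pieces}.
Each large item is a piece. The small items form \emph{runs}, where a run ends as soon as its norm exceeds $\rho$, the next item of $G$ is large, or $G$ ends.
Every run has norm at most $2\rho$.
At most $d/\rho$ pieces have norm greater than $\rho$, and every other piece is last or precedes a large item.
So there are at most $3d/\rho$ pieces.

We maintain a node $Q$, a stored set $C\supseteq Q$, and an initial segment $S$ of $G$, whose items we call \emph{settled}.
All three are empty at the start. The unsettled items will always arrive after the creation of $Q$.
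Let $z\in\mathbb R^d$ be the total size of the items that entered $Q$ through price searches, minus the total size of the settled small items. Define
\[
\Phi\coloneqq v(Q)-\res(S\mid C),\qquad\Pi\coloneqq\frac\lambda2\sum_{j}(z_j^+)^2,\qquad\text{where }z_j^+\coloneqq\max\{z_j,0\}.
\]
While $S\ne G$, let $P$ be the unsettled part of the first piece not contained in $S$.
If $P$ consists of small items, consider the price search of $Q$ with a vector $\tau$ such that
\begin{equation}\label{eq:price}
\lambda z_j^++\eta\le\tau_j\le\lambda z_j^++2\eta\qquad(j\in[d]).
\end{equation}
We make one of three steps. That the required searches and children exist is verified below.
\begin{description}
\item[Case 1:] Suppose that $P=\{o\}$ with $o$ large.
If $v(o\mid Q)<0$, we just settle $o$.
Otherwise $0\le v(o\mid Q)\le v(o)\le1$. Take an item search with $s(o)\le a\le s(o)+\gamma\one$ and $y\le v(o\mid Q)\le y+\gamma$.
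It finishes no later than the arrival of $o$.
Add its bag to $Q$ and $C$, and settle $o$.
Either way, $\Phi$ decreases by at most $\gamma$, and $z$ is unchanged.

\item[Case 2:] Suppose that $P$ consists of small items, and that the price search finishes, with bag $Y$, no later than the arrival of the last item of $P$.
Add $Y$ to $Q$ and $C$, and settle the set $P'$ of items of $P$ that have arrived by the finishing time.
Each $o\in P'$ was put into the bag or failed the threshold, so $\res(o\mid Q\cup Y)\le\tau\cdot s(o)$.
Here $\Delta z=s(Y)-s(P')$, and \eqref{eq:bag} gives $\Delta\Phi\ge\tau\cdot\Delta z$.

\item[Case 3:] Otherwise, let $Y$ be the unfinished bag just after the last item of $P$ is read.
Add $Y$ to $C$ only, and settle $P$.
Here $\Delta z=-s(P)$, and as in Case~2 we have $\Delta\Phi\ge-\tau\cdot s(P)=\tau\cdot\Delta z$.
\end{description}
Each step preserves the condition on the unsettled items.
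In Cases 2 and 3 we have $|\Delta z_j|\le2\rho$. By \eqref{eq:price} and $\lambda\rho=\eta$,
\[
\Delta\Pi\le\sum_j\Bigl(\lambda z_j^+\Delta z_j+\frac\lambda2(\Delta z_j)^2\Bigr)\le\tau\cdot\Delta z+3\eta\|\Delta z\|\le\Delta\Phi+3\eta\|\Delta z\| .
\]
Suppose that all steps so far were possible, so that $Q$ is a node.
The sum of $\|\Delta z\|$ over these steps is at most $\|s(Q)\|+\|s(S)\|\le2d$, and Case~1 has occurred at most $d/\rho$ times.
As $\Phi\ge0=\Pi$ at the start, we obtain
\begin{equation}\label{eq:invariant}
0\le\Pi\le\Phi+6\eta d+\gamma d/\rho\le\Phi+7\epsilon .
\end{equation}

We now check that the next step is possible.
The value $v(Q)$ never decreases, grows by at least $\gamma$ in Case~2, and is at most $1$.
So Case~2 has occurred at most $1/\gamma$ times, and $Q$ has depth at most $1/\gamma+d/\rho$.
Since $\Phi\le v(Q)\le1$, inequality \eqref{eq:invariant} gives $\Pi\le2$, and hence $z\le(\delta/4)\one$.
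Thus $Q$ has a price search satisfying \eqref{eq:price}.
After the step we have $z\le(\delta/4+2\rho)\one\le(\delta/2)\one$, and therefore
\[
s(Q)\le s(S)+z+(\gamma d/\rho)\one\le s(G)+(3\delta/4)\one\le\one .
\]
So the new $Q$ is again a node.

Cases 1 and 3 complete a piece, so the walk ends with $S=G$.
Then \eqref{eq:invariant} is the second claim.
The bags added in Case~3 have total norm at most $(3d/\rho)(\gamma/\eta)=\delta/4$, which gives the first claim.
\end{proof}

To finish, we use several disjoint copies, in the manner of Alaluf et al.~\cite{AEFNS}.

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Run $\lceil1/\epsilon\rceil$ trees, and offer each arriving item to them in order until one of them stores it.
We apply Lemma~\ref{lem:guess} with $a=(1-\delta)\one$.
Thus we may assume that all subsets of $G$ have value at most $1$, and it suffices to find a stored feasible set of value at least $v(G)/2-4\epsilon$.
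We are done if some node has value greater than $1$, so suppose that none has.

Let $G_1$ be the set of stored items of $G$. Every tree has read all of $G_2\coloneqq G\setminus G_1$.
Applying Lemma~\ref{lem:tree} to $G_2$ in the $i$th tree gives $Q_i$ and $C_i$.
The sets $C_i$ are pairwise disjoint, so by Observation~\ref{obs:disjoint} some $i$ satisfies
\[
(1-\epsilon)v(G)\le v(G\cup C_i)\le v(G_1\cup C_i)+\res(G_2\mid C_i)\le v(G_1\cup C_i)+v(Q_i)+7\epsilon .
\]
The node $Q_i$ is feasible, and $s(G_1\cup C_i)\le s(G_1)+s(G_2)+\delta\one\le\one$.
One of these two stored sets has the required value.
\end{proof}

If $v$ is monotone, one tree suffices.
Indeed, each bag of Case~3 adds less than $\gamma$ to the value, so $v(C)\le v(Q)+\epsilon$ and $v(G)\le v(C)+\res(G\mid C)\le2v(Q)+8\epsilon$.
The best node can then replace the exhaustive search of the buffer, also in Lemma~\ref{lem:guess}, and the algorithm makes $O_*(1)$ value queries per item.

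Dividing all sizes by $1+\delta$ in Lemma~\ref{lem:coarse} and Theorem~\ref{thm:slack} gives the following.

\begin{corollary}\label{cor:aug}
Suppose that the final solution of the algorithm may have size $(1+\delta)\one$, where $\delta>0$. Then a buffer of size $O_*(1)$ suffices for the ratio $1+\epsilon$ in the additive case and $2+\epsilon$ in the submodular case.
\end{corollary}

No streaming algorithm with memory sublinear in the input length improves the constant $2$ for all $\delta$.
The augmentation is useless for a cardinality bound below $1/\delta$, so the lower bound of~\cite{FNSZ} applies.

\subsection{Upper bounds against the optimum}

\begin{theorem}\label{thm:sub}
For every $\epsilon>0$, the following competitive ratios are achievable in the submodular case.
\begin{enumerate}
\item[(i)] $d+2+\epsilon$, with $O_*(1)$ bins.
\item[(ii)] $2\kappa_1+\epsilon$, with $O_*(\log^dK)$ bins.
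\item[(iii)] $2\kappa_1+4d/(b+1)+\epsilon$, with $O_*(\log^bK)$ bins, for every integer $b\ge1$.
\item[(iv)] $18+45\sqrt{d/c}$, with $O_*(K^c\log^dK)$ bins, for every integer $c\ge1$.
\end{enumerate}
The sizes are unrestricted in (i). In (ii) and (iii), every nonzero coordinate is assumed to be at least $1/K$. In (iv), the input has precision $K$.
\end{theorem}

For $G\subseteq O$, let $\ell(G)$ be the number of dimensions with $|H_j(G)|=1$, and let $t(G)$ be the sum of $|H_j(G)|$ over the tight dimensions.
These two numbers bound the buffer that we need in order to compete against $G$.

\begin{lemma}\label{lem:recode}
Let $b,c\ge0$ be integers.
There is an algorithm with $O_*(K^c\log^bK)$ bins such that $\ALG\ge v(e)$ for every item $e$, and $\ALG\ge v(G)/(2+\epsilon)$ for every $G\subseteq O$ with $\ell(G)\le b$ and $t(G)\le c$.
It needs precision $K$ only if $c>0$, and nonzero coordinates of at least $1/K$ only if $b>0$.
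\end{lemma}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:trim}.
We recode each dimension $j$ by one of three rules, with the conventions $0/0=0$ and $\xi/0=\infty$ for $\xi>0$.
\begin{description}
\item[Plain rule:] Keep the coordinate $s_j(e)$.
\item[Scale rule:] Choose $r<1/2$ from $\{0\}\cup\{(1+\delta/2)^i/K\mid i=0,1,\dots\}$.
Reject $e$ if $s_j(e)>1-r$.
Otherwise give it two coordinates, namely $(2/3,\,0)$ if $s_j(e)>1/2$, and $(0,\,s_j(e)/r)$ if not.
\item[Exact rule:] Choose a nonempty multiset $A$ of positive multiples of $1/K$ with sum at most $1$, and let $r$ be $1$ minus this sum.
For each number $a$ that occurs $n_a\ge1$ times in $A$, give $e$ a coordinate that is $1/(n_a+1/2)$ if $s_j(e)=a$, and $0$ if not.
Give it one more coordinate, which is $0$ if $s_j(e)\in A$, and $s_j(e)/r$ if not.
\end{description}
We also reject every item that receives a coordinate greater than $1$.

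A set that is feasible for the new sizes is feasible for the original ones.
Under the scale rule it has at most one item with $s_j>1/2$, this item takes at most $1-r$, and the others take at most $r$ in total.
Under the exact rule it has at most $n_a$ items of each size $a\in A$, and the others take at most $r$.

Consider all recodings with at most $b$ scale rules whose multisets $A$ have at most $c$ members altogether.
There are $O_*(K^c\log^bK)$ of them, each with at most $2d+c$ coordinates.
For each one, run the algorithm of Theorem~\ref{thm:slack} on the new sizes with slack $\delta'\coloneqq\min\{\delta/2,\,1/(2c+1)\}$.
Its bins are feasible for the original sizes, which gives the bound on the number of bins.
By Lemma~\ref{lem:guess}, the run with only plain rules ensures $\ALG\ge v(e)$.

Given $G$, take $G'$ from Lemma~\ref{lem:trim}(b).
We choose a rule for each $j$ so that no item of $G'$ is rejected and all new coordinates of $G'$ sum to at most $1-\delta'$.
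\begin{description}
\item[Case 1:] Suppose that $|H_j(G)|\le1$ and $s_j(H_j(G))\le1/2$. Use the plain rule. By \eqref{eq:trim}, $s_j(G')\le1-\delta/2$.
\item[Case 2:] Suppose that $H_j(G)=\{p_j\}$ and $s_j(p_j)>1/2$.
Use the scale rule with the largest available $r\le1-s_j(p_j)$.
The first coordinate sums to at most $2/3$.
If $r>0$, then by \eqref{eq:trim} the second sums to at most $(1-\delta)(1+\delta/2)\le1-\delta/2$.
If $r=0$, then $1-s_j(p_j)<1/K$, so all other items of $O$ have $s_j=0$.
\item[Case 3:] Suppose that $j$ is tight. Use the exact rule, where $A$ consists of the sizes $s_j$ of the items of $H_j(G)$.
The other items of $G$ are strictly smaller than every member of $A$.
So the coordinate of $a$ sums to at most $n_a/(n_a+1/2)\le1-1/(2c+1)$, and by \eqref{eq:trim} the last coordinate sums to at most $1-\delta$.
\end{description}
This recoding is among those that we run. Hence $\ALG\ge(1-\epsilon)v(G)/(2+\epsilon)$, and rescaling $\epsilon$ proves the lemma.
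\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We use Lemma~\ref{lem:recode} and subadditivity, and rescale $\epsilon$ at the end.

(i) All heads of $G\coloneqq O\setminus\{p_1,\dots,p_d\}$ are empty. So $\OPT\le v(G)+\sum_jv(p_j)\le(2+\epsilon+d)\ALG$.

(ii) Lemma~\ref{lem:partition} with $h=1$ partitions $O$ into $\kappa_1$ sets $G$ with $t(G)=0$. Each has $\ell(G)\le d$.

(iii) Let the \emph{load} of $G\subseteq O$ be the number of $j$ with $p_j\in G$. It is at least $\ell(G)$, and the load of $O$ is $d$.
Split each of the $\kappa_1$ sets of (ii) into singletons, and merge two parts of the same set as long as their total load is at most $b$.
Afterwards, each set has at most one part of load at most $b/2$, and every other part has load at least $(b+1)/2$.
So there are at most $\kappa_1+2d/(b+1)$ parts.
Each is a singleton, or has $\ell\le b$ and $t=0$.

(iv) Apply Lemma~\ref{lem:recode} with $b=d$ and $\epsilon=1/7$.
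For $o\in O$, let $w(o)$ be the marginal value of $o$ with respect to the items of $O$ that precede it.
By submodularity and optimality, $0\le v(o\mid O\setminus\{o\})\le w(o)\le v(o)$.
Moreover, $v(G)\ge v(\emptyset)+w(G)$ for all $G\subseteq O$, with equality for $G=O$.

Let $G$ contain each item of $O$ independently with probability $\pi\coloneqq\min\{1/2,\sqrt{c/(24d)}\}$.
For $2\le i\le|O|$, let $T_{ji}$ be the set of the first $i$ items in the $j$th order.
Then $t(G)$ is at most the sum of $i$ over the pairs $(j,i)$ with $T_{ji}\subseteq G$. Hence
\[
\mathbb E[t(G)\mid o\in G]\le d\sum_{i\ge2}i\pi^i+\mu(o)\le6d\pi^2+\mu(o)\le\frac c4+\mu(o),
\quad\text{where }\mu(o)\coloneqq\sum_{(j,i):\,o\in T_{ji}}i\pi^{i-1}.
\]
Let $O'\coloneqq\{o\in O\mid\mu(o)\le c/4\}$.
Since $\sum_o\mu(o)\le d\sum_{i\ge2}i^2\pi^{i-1}\le22d\pi$, we have $|O\setminus O'|\le88d\pi/c\le4/\pi$.
For $o\in O'$, Markov's inequality gives $\Pr[o\in G\text{ and }t(G)\le c]\ge\pi/2$.
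So some $G$ with $t(G)\le c$ has $w(G)\ge(\pi/2)\,w(O')$. Therefore
\[
\OPT=v(\emptyset)+w(O')+w(O\setminus O')\le\frac2\pi\,v(G)+\frac4\pi\,\ALG\le\frac9\pi\,\ALG\le\bigl(18+45\sqrt{d/c}\bigr)\ALG.\qedhere
\]
\end{proof}

A bin contains at most $dK$ items, and an algorithm that stores $R$ items needs a buffer of size at most $R$.
Thus Theorem~\ref{thm:sub}(ii) and Theorem~\ref{thm:lower_poly} give the following.

\begin{corollary}\label{cor:stream}
Consider single-pass maximization of a nonnegative submodular function under $d$ knapsack constraints with integer costs and budget $K$, where the output must consist of stored items.
There is a deterministic algorithm with ratio $1+\sqrt{8d+1}+\epsilon$ that stores $O_*(K\log^dK)$ items.
For every integer $c\ge0$, every randomized algorithm that stores $o(K^{c+1})$ items has ratio at least $\sqrt{2d/(c+2)}-1/2-o(1)$, even if the function is additive.
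\end{corollary}

\begin{thebibliography}{99}
\bibitem{AEFNS} N.~Alaluf, A.~Ene, M.~Feldman, H.~L. Nguyen, and A.~Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. In \emph{ICALP}, 2020.
\bibitem{BMKK} A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause. Streaming submodular maximization: massive data summarization on the fly. In \emph{KDD}, 2014.
\bibitem{BS} B.~Bollob\'as and A.~D. Scott. Judicious partitions of graphs. \emph{Periodica Mathematica Hungarica}, 26, 1993.
\bibitem{CJTW} T.-H.~H. Chan, S.~H.-C. Jiang, Z.~G. Tang, and X.~Wu. Online submodular maximization problem with vector packing constraint. In \emph{ESA}, 2017.
\bibitem{CDK} G.~Cormode, J.~Dark, and C.~Konrad. Independent sets in vertex-arrival streams. In \emph{ICALP}, 2019.
\bibitem{DKM} I.~Doron-Arad, A.~Kulik, and P.~Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv preprint, 2024.
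\bibitem{FLNSZ} M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Streaming submodular maximization under matroid constraints. arXiv:2107.07183.
\bibitem{FNSZ} M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. \emph{Journal of the ACM}, 2023. arXiv:2003.13459.
\bibitem{HMM} M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Optimal streaming submodular maximization over matroids and knapsacks. arXiv:2612.11684.
\bibitem{HKMY} X.~Han, Y.~Kawase, K.~Makino, and H.~Yokomaku. Online knapsack problems with a resource buffer. arXiv:1909.10016.
\bibitem{HK} C.-C. Huang and N.~Kakimura. Improved streaming algorithms for maximizing monotone submodular functions under a knapsack constraint. In \emph{WADS}, 2019.
\bibitem{HKMaY} C.-C. Huang, N.~Kakimura, S.~Mauras, and Y.~Yoshida. Approximability of monotone submodular function maximization under cardinality and matroid constraints in the streaming model. arXiv:2002.05477.
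\bibitem{IT} K.~Iwama and S.~Taketomi. Removable online knapsack problems. In \emph{ICALP}, 2002.
\bibitem{IZ} K.~Iwama and G.~Zhang. Online knapsack with resource augmentation. \emph{Information Processing Letters}, 110, 2010.
\bibitem{KMZLK} E.~Kazemi, M.~Mitrovic, M.~Zadimoghaddam, S.~Lattanzi, and A.~Karbasi. Submodular streaming in all its glory: tight approximation, minimum memory and low adaptive complexity. In \emph{ICML}, 2019.
\bibitem{KS} A.~Kulik and H.~Shachnai. There is no EPTAS for two-dimensional knapsack. \emph{Information Processing Letters}, 110, 2010.
\bibitem{Neely} M.~J. Neely. \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.
\bibitem{SZZ} X.~Sun, J.~Zhang, and S.~Zhang. Improved deterministic streaming algorithms for non-monotone submodular maximization. arXiv:2311.03895.
\bibitem{YXC} Q.~Yu, E.~L. Xu, and S.~Cui. Streaming algorithms for news and scientific literature recommendation: submodular maximization with a $d$-knapsack constraint. arXiv:1603.05614.
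\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:guess}}\label{sec:guess}
Choose $\epsilon'>0$ so that $1/\alpha-8\epsilon'\ge\max\{1/(2\alpha),\,1/(\alpha+\epsilon)\}$. In particular, $\epsilon'\le1/(16\alpha)$.
Let $\mathcal A_V$ be the given algorithm for $\epsilon'$ and $V$.

We keep a feasible \emph{incumbent}, which is initially empty.
In round $i$, we first replace it by $\{e_i\}$ if that has a larger value, and we let $\beta_i$ be the resulting value.
We run $\mathcal A_V$ for each power of two $V\in[\beta_i,\beta_i/\epsilon']$, starting the copies that are missing and dropping those that are out of range.
We give $e_i$ to these copies, and replace the incumbent if one of them holds a better feasible set.
This uses $O_*(R)$ bins, and $\ALG\ge v(e)$ for every item $e$.

Let $W_i$ be the value of $W$ for the first $i$ items.
We show by induction that the incumbent has value at least $(1/\alpha-8\epsilon')W_i$ after round $i$. This is clear for $i=0$.
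For $i\ge1$, the induction hypothesis and subadditivity give
\[
W_t\le W_{t-1}+v(e_t)\le2\alpha\beta_t+\beta_t\le3\alpha\beta_t\qquad(1\le t\le i).
\]
If $\beta_i\ge W_i$, we are done.
Otherwise, let $V$ be the power of two with $W_i\le V<2W_i$.
Then $\beta_i<V<6\alpha\beta_i\le\beta_i/\epsilon'$, so $\mathcal A_V$ is running. Let $t+1$ be the round in which it was started.
If $t\ge1$, then $V$ was out of range in round $t$ although $V>\beta_i\ge\beta_t$. Hence $\beta_t<\epsilon'V$ and $W_t\le3\alpha\epsilon'V$.
By subadditivity, the value of $W$ for the items $e_{t+1},\dots,e_i$ lies between $W_i-3\alpha\epsilon'V$ and $V$. This also holds for $t=0$.
Therefore $\mathcal A_V$ holds a feasible set of value at least $W_i/\alpha-4\epsilon'V\ge(1/\alpha-8\epsilon')W_i$.
\qed

\end{document}
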